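# A short proof of the Russo–Trutnau theorem on parabolic PDEs with an irregular random drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Russo and Trutnau solved a heat equation whose drift is the derivative of a bounded process with strong zero cubic variation. We give a short proof of their theorem, including existence, uniqueness and regularity for the equation with frozen drift. The proof rests on one local energy inequality and uses no change of variables or heat kernel estimate. It also covers unbounded noises, such as fractional Brownian motion with Hurst index $H\ge 1/3$.

## 1. Introduction

We study a heat equation in a random medium described by a continuous process $(\eta(x))_{x\in\mathbb R}$. Given $T>0$ and bounded continuous data $u^0,\lambda$, which may be random, the equation is
$$
-\partial_t v+\tfrac12\partial^2_{xx}v+\dot\eta(x)\,\partial_xv=\lambda(T-t,x),\qquad v(0,\cdot)=u^0. \tag{1.1}
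$$
Freezing a path $b=\eta(\omega)$ and reversing time leads to the case $\sigma=1$ of
$$
\partial_t u+\tfrac12\sigma^2(x)\,\partial^2_{xx}u+b'(x)\,\partial_xu=\lambda,\qquad u(T,\cdot)=u^0. \tag{1.2}
$$
Throughout, we write
$$
v(t,x)=u(T-t,x),\qquad f(t,x)=\lambda(T-t,x),\qquad V(t,x)=\int_0^tv(s,x)\,ds .
$$

Both equations contain a product with a distribution. In (1.2) it is interpreted by smoothing the coefficients, which gives the notion of a $C^0_b$-generalized solution (Definition 5.1). In (1.1) it is interpreted through the symmetric integral $d^\circ\eta$ recalled in Section 3.

**Definition 1.1** ([14, Definition 1.1]). A *weak solution* of (1.1) is a continuous random field $v$ on $[0,T]\times\mathbb R$, with $\partial_xv$ a.s. continuous on $]0,T[\times\mathbb R$, such that for each $t\in[0,T]$ and $\alpha\in C_c^\infty(\mathbb R)$, a.s.,
$$
\int\alpha Y_t\,d^\circ\eta=\frac12\int\alpha'Y_t\,dx+\int\alpha\Big(v(t,\cdot)-u^0+\int_0^tf(s,\cdot)\,ds\Big)dx, \tag{1.3}
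$$
where $Y_t=\int_0^t\partial_xv(s,\cdot)\,ds$.

Russo and Trutnau [14, Theorem 9.3] proved that the generalized solution yields a weak solution when $\eta$ has bounded paths and strong zero cubic variation. They build on the work of Flandoli, Russo and Wolf [9, 10]. A first change of variables removes the drift, and a time change of Brownian motion constructs the solution. A second change of variables puts the operator in divergence form, where they use Aronson's bounds [1] and a gradient estimate for the fundamental solution from [10]. The cubic variation calculus of Errami and Russo [6] completes the argument.

We know of no other proof of this theorem. Later theories, such as [8, 4, 2], allow time-dependent or multidimensional drifts. They require Hölder, Sobolev or Besov regularity that is not assumed here.

Our proof has three steps.

* A local energy inequality makes the smoothed solutions and their gradients relatively compact.
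* Every limit satisfies the equation integrated in time. The maximum principle, applied to $V$, shows that there is only one limit.
* The integrated equation says that $e^{2\eta}\partial_xV$ is $C^1$ in $x$, so the trapezoidal rule gives (1.3).

The only PDE result we quote is classical solvability for smooth coefficients. Boundedness of $\eta$ is replaced by Feller's nonexplosion condition.

The individual devices are known. The factorization of the operator goes back to Feller [7], and the Lyapunov function argument is in the style of Khas'minskii [12]. The energy inequality is of Caccioppoli type. Estimating time derivatives and the flux is a standard method for layered media; see Dong [5]. The observation that the time-integrated flux is $C^1$, and its use in the last step, come from the proof of [14, Lemma 9.2]. Lemma 3.2 is a case of the Itô formula of [6], which we reprove by the usual trapezoidal argument. Our contribution is to show that these local arguments suffice.

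Section 2 fixes the smoothing, and Section 3 treats the symmetric integral. Section 4 contains the energy estimate. We solve (1.2) for general $\sigma$ in Section 5 and prove the main result, Theorem 6.1, in Section 6.

## 2. Preliminaries

We write $C_b^0$ for bounded continuous functions and $\|\cdot\|$ for the supremum norm. A sequence converges *boundedly* if it is uniformly bounded and converges pointwise.

Let $\sigma>0$ and $b$ be continuous. Take a Schwartz function $\Phi$ of integral one, put $\Phi_n=n\Phi(n\,\cdot)$, and define
$$
\sigma_n^2=(\sigma^2\wedge n)*\Phi_n,\qquad b_n=\big((-n)\vee(b\wedge n)\big)*\Phi_n,\qquad L_n=\tfrac12\sigma_n^2\partial_{xx}^2+b_n'\partial_x .
$$
We require $\sigma_n^2>0$, which is automatic if $\sigma=1$ or $\Phi\ge0$. The coefficients of $L_n$ are smooth and bounded, and $\sigma_n\to\sigma$, $b_n\to b$ locally uniformly. As in [14], we assume that
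$$
\Sigma_n(x):=2\int_0^x\frac{b_n'}{\sigma_n^2}\,dy\longrightarrow\Sigma(x)\qquad\text{locally uniformly.}
$$
For $\sigma=1$ this always holds, with $\Sigma=2(b-b(0))$.

Let $P^n_t$ be the Markov semigroup of $dX=\sigma_n(X)\,dW+b_n'(X)\,dt$. A *classical solution* of
$$
\partial_tv_n=L_nv_n-f_n,\qquad v_n(0,\cdot)=\varphi_n \tag{2.1}
$$
is a solution in $C_b^0([0,T]\times\mathbb R)\cap C^{1,2}(]0,T]\times\mathbb R)$. We use two standard facts, each for fixed $n$.

**(a)** If $\varphi_n\in C_b^0$ and $f_n\in C_c^\infty(\mathbb R^2)$, a classical solution exists and is $C^\infty$ for $t>0$. See [11, Chapter 3] and [13, Chapter 2].

**(b)** If $\varphi_n,f_n\in C^0_b$, Itô's formula applied to $v_n(t-r,X_r)$ shows that every classical solution satisfies
$$
v_n(t,\cdot)=P_t^n\varphi_n-\int_0^tP^n_{t-s}f_n(s,\cdot)\,ds. \tag{2.2}
$$

In particular, for $\varphi\in C_b^0$, the function $P_t^n\varphi(x)$ is a smooth solution of $\partial_tw=L_nw$ for $t>0$.

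## 3. A formula from stochastic calculus via regularization

For a continuous process $Y$ with compact support, the symmetric integral of Russo and Vallois [15] is the limit in probability
$$
\int Y\,d^\circ\eta=\lim_{\varepsilon\downarrow0}\int Y(x)\,\frac{\eta(x+\varepsilon)-\eta(x-\varepsilon)}{2\varepsilon}\,dx .
$$
Put $\Delta_\varepsilon(x)=\eta(x+\varepsilon)-\eta(x)$ and $M_\varepsilon^R=\varepsilon^{-1}\int_{-R}^R|\Delta_\varepsilon|^3dx$.

**Definition 3.1.** The process $\eta$ has *strong zero cubic variation* if, as $\varepsilon\downarrow0$:

1. $\varepsilon^{-1}\int_I\Delta_\varepsilon^3\,dx\to0$ in probability for each bounded interval $I$;
2. $M^R_\varepsilon$ is bounded in probability for each $R$.

The usual form of the second condition asks that every sequence $\varepsilon_k\to0$ have a subsequence along which $M^R_\varepsilon$ is a.s. bounded [3, Section 2]. That form implies ours. In [14, Section 3] the condition is printed for a single sequence. Example 6.3 shows that the theorem requires the usual reading.

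**Lemma 3.2.** *Let $\eta$ have strong zero cubic variation and let $F\in C^4(\mathbb R)$. If $g$ is a process with $C^1$ paths supported in a fixed compact set, then*
$$
\int gF'(\eta)\,d^\circ\eta=-\int g'F(\eta)\,dx .
$$

*Proof.* Suppose that $g$ is supported in $[-R+1,R-1]$ and that $\varepsilon<1$. Put $\theta_\varepsilon=\sup_{[-R,R]}|\Delta_\varepsilon|$, which tends to zero a.s. The constants in $O(\cdot)$ below are random, a.s. finite and independent of $\varepsilon$.

After a translation in the backward half of the increment, the approximating integral becomes
$$
I_\varepsilon=\frac1{2\varepsilon}\int\big[g(x)F'(\eta(x))+g(x+\varepsilon)F'(\eta(x+\varepsilon))\big]\Delta_\varepsilon(x)\,dx .
$$
Replacing $g(x+\varepsilon)$ by $g(x)$ costs $O(\theta_\varepsilon)$. Taylor's formula gives
$$
\tfrac12\big[F'(a)+F'(a+d)\big]d=F(a+d)-F(a)+\tfrac1{12}F'''(a)d^3+O(d^4).
$$
Hence, with $h=gF'''(\eta)/12$,
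$$
I_\varepsilon=\int\frac{g(x-\varepsilon)-g(x)}{\varepsilon}F(\eta(x))\,dx+\frac1\varepsilon\int h\,\Delta_\varepsilon^3\,dx+O\big(\theta_\varepsilon(1+M_\varepsilon^R)\big).
$$
The first term tends to $-\int g'F(\eta)\,dx$, and the last tends to zero in probability.

In the middle term, replace $h$ by its step approximation $h_\delta$ on a deterministic grid of $[-R,R]$ with mesh $\delta$. The resulting term tends to zero in probability by condition 1. The error is at most $\|h-h_\delta\|M^R_\varepsilon$. By condition 2, this tends to zero in probability as $\delta\to0$, uniformly for small $\varepsilon$. ∎

## 4. The operator $L$ and a local estimate

Set $q=e^{-\Sigma}$ and $m=2e^{\Sigma}/\sigma^2$, and define $q_n,m_n$ in the same way from $\Sigma_n,\sigma_n$. Then
$$
L_n=m_n^{-1}\partial_xD_n,\qquad\text{where } D_n=q_n^{-1}\partial_x .
$$
Since $q_n\to q$ and $m_n\to m$ locally uniformly, these functions and their reciprocals are bounded on each compact set, uniformly in $n$. Define
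$$
\mathcal D_L=\{g\in C^1: g'/q\in C^1\},\qquad Lg=m^{-1}(g'/q)' .
$$

For $a\in\mathbb R$, the function
$$
\psi_a(x)=\int_a^xq(y)\int_a^ym(z)\,dz\,dy
$$
vanishes at $a$, increases strictly as $x$ moves away from $a$, and satisfies $L\psi_a=1$. Its analogue for $L_n$ is denoted by $\psi_{n,a}$. Feller's nonexplosion condition is
$$
\psi_0(x)\to\infty\quad\text{as }|x|\to\infty. \tag{F}
$$
It holds whenever $q$ has infinite integral on both half-lines, which is part of the standing assumptions of [14].

**Lemma 4.1.** *Let $\rho_j=m_n$ for even $j$ and $\rho_j=q_n$ for odd $j$. For $\varphi\in C_b^0(\mathbb R)$, define*
$$
w_0(t,x)=P_t^n\varphi(x),\qquad w_{j+1}=\rho_{j+1}^{-1}\,\partial_xw_j .
$$
*Then $\partial_tw_j=w_{j+2}$. Moreover, for every $j\ge0$ and $R>0$ there is a constant $C$, independent of $n$ and $\varphi$, such that*
$$
|w_j(t,x)|\le C\,t^{-j/2-1/4}\|\varphi\|,\qquad 0<t\le T,\quad |x|\le R. \tag{4.1}
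$$

*Proof.* The identity $\partial_tw_0=w_2$ is the equation for $w_0$. It passes to all $j$ because the weights do not depend on $t$ and $\rho_{j+2}=\rho_j$. Thus
$$
\partial_xw_j=\rho_{j+1}w_{j+1},\qquad \rho_j\,\partial_tw_j=\partial_xw_{j+1}.
$$

Assume $\|\varphi\|\le1$. Choose a smooth $\zeta$ with $1_{[-R,R]}\le\zeta\le1_{[-R-1,R+1]}$, and put
$$
N_j^R(t)=\int_{-R}^Rw_j^2\,dx,\qquad E_j(t)=\int\zeta^2\rho_jw_j^2\,dx .
$$
Then $C^{-1}N_j^R\le E_j\le CN_j^{R+1}$. Integration by parts and Young's inequality give
$$
E_j'=2\int\zeta^2w_j\,\partial_xw_{j+1}\,dx=-2E_{j+1}-4\int\zeta\zeta'w_jw_{j+1}\,dx\le-E_{j+1}+CN_j^{R+1}. \tag{4.2}
$$

We claim that $N_j^R(t)\le Ct^{-j}$ for every $R$. This holds for $j=0$, since $|w_0|\le1$. If it holds for $j$, integrating (4.2) gives, for every $R$,
$$
\int_{t/2}^tN_{j+1}^R\,ds\le CE_j(t/2)+C\int_{t/2}^tN_j^{R+1}\,ds\le Ct^{-j}.
$$
Now integrate (4.2) with index $j+1$ from $s$ to $t$, and average over $s\in[t/2,t]$:
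$$
E_{j+1}(t)\le\frac2t\int_{t/2}^tE_{j+1}\,ds+C\int_{t/2}^tN_{j+1}^{R+1}\,ds\le Ct^{-j-1}.
$$
This proves the claim. Finally,
$$
\sup_{[-R,R]}w_j^2\le\frac{N_j^R}{2R}+2\int_{-R}^R|w_j\,\partial_xw_j|\,dx\le CN_j^R+C\big(N_j^RN_{j+1}^R\big)^{1/2}\le Ct^{-j-1/2}.\qquad∎
$$

For the gradient, (4.1) gives the singularity $t^{-3/4}$, which is integrable at zero.

## 5. Generalized solutions of the frozen equation

Call $(v_n)$ an *approximating sequence* if each $v_n$ is a classical solution of (2.1), with data $\varphi_n,f_n\in C_b^0$ converging boundedly to $u^0,f$. By (a), such sequences exist: take $\varphi_n=u^0$, and obtain $f_n\in C_c^\infty(\mathbb R^2)$ by extending $f$ continuously, cutting off and mollifying. We call this choice the *standard sequence*.

**Definition 5.1** ([14, Definition 7.1], with time reversed). A function $u\in C_b^0([0,T]\times\mathbb R)$ is a *$C_b^0$-generalized solution* of (1.2) if every approximating sequence converges boundedly to $v$.

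**Theorem 5.2.** *Assume* (F), *and let $u^0,\lambda\in C_b^0$. Then* (1.2) *has exactly one $C^0_b$-generalized solution. It has the following properties.*

(i) *$\partial_xv$ is continuous on $]0,T]\times\mathbb R$, and $|\partial_xv(t,x)|\le C_R\,t^{-3/4}$ for $|x|\le R$.*

(ii) *For each $t$, we have $V(t,\cdot)\in\mathcal D_L$ and*
$$
LV(t,\cdot)=v(t,\cdot)-u^0+\int_0^tf(s,\cdot)\,ds. \tag{5.1}
$$

*Proof.* **Step 1: compactness.** Let $(v_n)$ be an approximating sequence. By (2.2), it is uniformly bounded. By (4.1) with $j=1$, we may differentiate (2.2) in $x$ under the integral, and
$$
|D_nv_n(t,x)|\le C_R\,t^{-3/4},\qquad |x|\le R. \tag{5.2}
$$

Fix $\delta>0$. The first derivatives of $w_0$ and $w_1$ in Lemma 4.1 are $q_nw_1$, $w_2$, $m_nw_2$ and $w_3$. So $P_t^n\varphi$ and $D_nP_t^n\varphi$ are bounded and Lipschitz on $[\delta,T]\times[-R,R]$, uniformly in $n$ and in $\|\varphi\|\le1$.

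Stopping the integral in (2.2) at $t-\delta$ therefore turns $v_n$ and $D_nv_n$ into uniformly Lipschitz functions on this rectangle. By (4.1), it changes them by at most $C\delta^{1/4}$, with $C$ independent of $n$ and $\delta$. Hence $(v_n)$ and $(D_nv_n)$ are equicontinuous on compact subsets of $]0,T]\times\mathbb R$.

By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $v_n\to v$ and $\partial_xv_n\to\partial_xv$ locally uniformly on $]0,T]\times\mathbb R$. The limit $v$ is bounded and satisfies (i).

Multiply (2.1) by $m_n$, integrate over $[\tau,t]\times[0,x]$, and let $\tau\downarrow0$:
$$
\int_0^t\big[D_nv_n(s,x)-D_nv_n(s,0)\big]ds=\int_0^xm_n(y)\Big(v_n(t,y)-\varphi_n(y)+\int_0^tf_n(s,y)\,ds\Big)dy .
$$
By (5.2), dominated convergence applies along the subsequence. The limiting identity is (ii).

**Step 2: uniqueness of the limit.** Take two such limits $v,\tilde v$, possibly from different approximating sequences, and put $U=V-\tilde V$. Then $U$ is bounded and continuous on $[0,T]\times\mathbb R$ and vanishes at $t=0$. By (5.1), $\partial_tU=LU$ for $t>0$.

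For $\varepsilon>0$, condition (F) ensures that $G=U-\varepsilon(\psi_0+2t)$ attains its maximum at some point $(t_*,x_*)$. Suppose $t_*>0$. At that point $\partial_tG\ge0$ and $\partial_xG=0$, while
$$
m^{-1}\partial_x(q^{-1}\partial_xG)=LG=\partial_tG+\varepsilon>0 .
$$
So $G(t_*,\cdot)$ increases strictly just to the right of $x_*$, a contradiction. Thus $t_*=0$ and $G\le0$.

Letting $\varepsilon\to0$ gives $U\le0$. By symmetry $U=0$, so $v=\tilde v$. Set $v(0,\cdot)=u^0$. Every approximating sequence then converges boundedly to this one function $v$.

**Step 3: continuity at $t=0$.** Fix $a\in\mathbb R$ and $\varepsilon>0$. Choose $\delta>0$ such that $|u^0-u^0(a)|\le\varepsilon$ on $[a-\delta,a+\delta]$. Since $\inf_n\psi_{n,a}(a\pm\delta)>0$, there is a constant $K$ such that
$$
|u^0-u^0(a)|\le\varepsilon+K\psi_{n,a}\qquad\text{on $\mathbb R$, for all $n$.}
$$
As $L_n\psi_{n,a}=1$, Itô's formula and Fatou's lemma give $P_t^n\psi_{n,a}\le\psi_{n,a}+t$. Apply (2.2) to the standard sequence and let $n\to\infty$:
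$$
|v(t,x)-u^0(a)|\le\varepsilon+K(\psi_a(x)+t)+t\sup_n\|f_n\| .
$$
Hence $v$ is continuous at $(0,a)$, and $u$ is a generalized solution. Any other generalized solution is also the limit of the standard sequence, so it equals $u$. ∎

**Remark 5.3.** The probabilistic representation is not needed below, but it also follows from (5.1). Let $X$ be a continuous process starting at $x$ such that $g(X_r)-\int_0^rLg(X_s)\,ds$ is a local martingale for every $g\in\mathcal D_L$. Since $V$, $v$ and $LV$ are bounded and continuous, $H(t,r)=\mathbb E\,V(t,X_r)$ is $C^1$, and
$$
(\partial_t-\partial_r)H(t,r)=\mathbb E\Big[u^0(X_r)-\int_0^tf(s,X_r)\,ds\Big].
$$
Integrate along $r\mapsto(t-r,r)$, using $H(t,0)=V(t,x)$ and $H(0,t)=0$. Differentiating the result in $t$ gives
$$
v(t,x)=\mathbb E\Big[u^0(X_t)-\int_0^tf(t-r,X_r)\,dr\Big].
$$

## 6. Weak solutions of the stochastic equation

We now take $\sigma=1$ and $b=\eta(\omega)$, so that $Lg=\frac12e^{-2\eta}(e^{2\eta}g')'$.

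**Theorem 6.1.** *Let $u^0$ and $\lambda$ be random fields with bounded continuous paths, and let $\eta$ have strong zero cubic variation. Suppose that $Z_1\le e^{\eta}\le Z_2$ a.s. for random variables $0<Z_1\le Z_2<\infty$ or, more generally, that* (F) *holds a.s.*

*Then* (1.2) *has a.s. a unique $C_b^0$-generalized solution $u$, and $v(t,x)=u(T-t,x)$ is a weak solution of* (1.1).

*Proof.* If $\eta$ is bounded, then $\psi_0(x)\ge cx^2$ for some $c>0$, so (F) holds. Theorem 5.2 gives $u$ and the regularity required in Definition 1.1. The standard sequence is measurable in $\omega$ by (2.2), with the Brownian motion taken on an auxiliary space. Its limit $v$ is therefore a random field.

Fix $t$ and $\alpha$. By Theorem 5.2, $Y_t=\partial_xV(t,\cdot)$, and the process $g=\alpha e^{2\eta}Y_t$ has $C^1$ paths. Lemma 3.2 with $F(r)=-\frac12e^{-2r}$ gives
$$
\int\alpha Y_t\,d^\circ\eta=\frac12\int g'e^{-2\eta}\,dx=\frac12\int\alpha'Y_t\,dx+\int\alpha\,LV(t,\cdot)\,dx .
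$$
By (5.1), this is (1.3). ∎

We close with two comments on the hypotheses. Neither is used in the proof.

**Remark 6.2.** Condition (F) holds as soon as $\eta^+(x)=o(x^2)$ as $|x|\to\infty$. Indeed, with $A(x)=\int_0^xm$ we have $\psi_0'=2A/A'$. The Cauchy–Schwarz inequality on $[1,x]$ gives
$$
2(x-1)^2\le\psi_0(x)\,\log\frac{A(x)}{A(1)},
$$
and the logarithm is $o(x^2)$. The negative half-line is treated in the same way.

Thus Theorem 6.1 covers two-sided fractional Brownian motion with $H\ge1/3$, which has strong zero cubic variation [6] and sublinear growth. These processes, including Brownian motion, are excluded by the boundedness assumption of [14, Theorem 9.3].

**Example 6.3.** If condition 2 of Definition 3.1 is assumed along one sequence only, our proof gives (1.3) with the symmetric integral taken along that sequence. The full limit can then fail to exist, even for bounded deterministic $\eta$.

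Fix a nonzero $\alpha\ge0$ in $C_c^\infty(\mathbb R)$, and put
$$
\phi(y)=\sin y+\cos3y,\qquad a_k=2^{-4^k},\qquad \eta(x)=\sum_{k\ge1}a_k\phi(N_kx).
$$
Here $N_0=1$, and $N_k$ is a multiple of $12N_{k-1}^2$ chosen below. For $\varepsilon=2\pi/N_k$ we have $|\Delta_\varepsilon|\le CN_{k-1}\varepsilon$, so $M_\varepsilon^R\to0$ along this sequence.

To check condition 1, write $\eta=\sum c_\xi e^{i\xi x}$, with $\sum|c_\xi|<\infty$. Successive positive frequencies have integer ratio at least $3$. Hence any three frequencies satisfy $|\xi_1+\xi_2+\xi_3|\ge\min_i|\xi_i|$. Their contribution to $\varepsilon^{-1}\int_I\Delta_\varepsilon^3\,dx$ is therefore at most $8|c_{\xi_1}c_{\xi_2}c_{\xi_3}|$ in modulus, and it tends to zero with $\varepsilon$. Dominated convergence gives condition 1.

For $\varepsilon_k=\pi/(3N_k)$, however,
$$
\frac{\eta(x+\varepsilon_k)-\eta(x-\varepsilon_k)}{2\varepsilon_k}=\frac{3\sqrt3}{2\pi}\,a_kN_k\cos(N_kx)+O(N_{k-1}).
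$$
The mean of $e^{-2a\phi(y)}\cos y$ over a period is $\frac12a^3+O(a^4)$, and $\sum_{j>k}a_j=O(a_k^4)$. By periodic averaging, we can choose the $N_k$ successively so large that $a_k^4N_k\ge kN_{k-1}$ and
$$
\int\alpha e^{-2\eta}\cos(N_kx)\,dx\ge c\,a_k^3
$$
for some $c>0$ and all large $k$. The approximations of $\int\alpha e^{-2\eta}\,d^\circ\eta$ then diverge along $(\varepsilon_k)$.

Finally, take $\chi\in C_c^\infty(\mathbb R)$ equal to one on the support of $\alpha$, and set
$$
u^0(x)=\int_0^x\chi e^{-2\eta}\,dy,\qquad \lambda=\tfrac12\chi'e^{-2\eta}.
$$
The functions $v_n(t,x)=\int_0^x\chi e^{-2b_n}\,dy$ form an approximating sequence, so $v(t,\cdot)=u^0$ for all $t$. Thus $\alpha Y_t=t\alpha e^{-2\eta}$, and the left-hand side of (1.3) does not exist for $t>0$.

## References

[1] D. G. Aronson, Bounds for the fundamental solution of a parabolic equation. *Bull. Amer. Math. Soc.* **73** (1967), 890–896.

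[2] L. Bondi, E. Issoglio and F. Russo, Interacting particles in random irregular media. arXiv:2610.39903 (2026).

[3] R. Coviello and F. Russo, Nonsemimartingales: stochastic differential equations and weak Dirichlet processes. *Ann. Probab.* **35** (2007), 255–308.

[4] F. Delarue and R. Diel, Rough paths and 1d SDE with a time dependent distributional drift: application to polymers. *Probab. Theory Related Fields* **165** (2016), 1–63.

[5] H. Dong, Gradient estimates for parabolic and elliptic systems from linear laminates. *Arch. Ration. Mech. Anal.* **205** (2012), 119–149.

[6] M. Errami and F. Russo, $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes. *Stochastic Process. Appl.* **104** (2003), 259–299.

[7] W. Feller, The parabolic differential equations and the associated semi-groups of transformations. *Ann. of Math.* **55** (1952), 468–519.

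[8] F. Flandoli, E. Issoglio and F. Russo, Multidimensional stochastic differential equations with distributional drift. *Trans. Amer. Math. Soc.* **369** (2017), 1665–1688.

[9] F. Flandoli, F. Russo and J. Wolf, Some SDEs with distributional drift. I. General calculus. *Osaka J. Math.* **40** (2003), 493–542.

[10] F. Flandoli, F. Russo and J. Wolf, Some SDEs with distributional drift. II. Lyons–Zheng structure, Itô's formula and semimartingale characterization. *Random Oper. Stochastic Equations* **12** (2004), 145–184.

[11] A. Friedman, *Partial Differential Equations of Parabolic Type*. Prentice-Hall, 1964.

[12] R. Z. Khas'minskii, Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations. *Theory Probab. Appl.* **5** (1960), 179–196.

[13] L. Lorenzi and M. Bertoldi, *Analytical Methods for Markov Semigroups*. Chapman & Hall/CRC, 2007.

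[14] F. Russo and G. Trutnau, Some parabolic PDEs whose drift is an irregular random noise in space. *Ann. Probab.* **35** (2007), 2213–2262.

[15] F. Russo and P. Vallois, Forward, backward and symmetric stochastic integration. *Probab. Theory Related Fields* **97** (1993), 403–421.
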